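\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=24mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\emp}{\mathfrak{m}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dv}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sharp stability by sorting a sample]{Sharp $W_2$-stability of Brenier potentials and maps by sorting a sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality
\[
\|u_\mu-u_\nu\|_{L^2(\rho)}\le\kappa^{-1/2}W_2(\mu,\nu)
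\]
of Ruan and of Letrouit and Manole. Here $\rho$ is $\kappa$-strongly log-concave, with no smoothness or support assumption, and $u_\mu,u_\nu$ are the centered Brenier potentials of two targets with finite second moments. The proof rests on one observation: an independent sample from $\rho$, sorted by optimal assignment to fixed distinct points, is distributed as the sample conditioned on a convex cone, and so is still $\kappa$-strongly log-concave. The classical Poincar\'e inequality and the law of large numbers then give the result. We also recover the one-third stability of Brenier maps, with a slightly smaller constant, and the sharpness of both exponents.
\end{abstract}

\maketitle

\section{Introduction and main results}

H\"older estimates for the dependence of a Brenier map on its target, free of regularity assumptions on the target, were developed in \cite{Berman}\cite{MDC}\cite{DM}. For the uniform source on a convex body, the preprint \cite{OpenAI} showed that the potential is Lipschitz in $W_2$ and deduced the optimal exponent $1/3$ for the map. For $\kappa$-strongly log-concave sources, the Lipschitz estimate with the optimal coefficient $\kappa^{-1/2}$ was found independently by Ruan \cite[Theorem 1.1]{Ruan} and by Letrouit and Manole \cite[Theorem 1.1]{LM}. Ruan also obtained the one-third estimate for maps in this setting. A weighted version for general log-concave sources is given in \cite{WW}.

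We know of two proofs of the sharp estimate, and both differentiate the potential along a curve of targets. The proof in \cite{Ruan} is semi-discrete. It computes derivatives of the masses and barycenters of unbounded cells, applies the implicit function theorem, inverts a graph Laplacian, and expands Pr\'ekopa's inequality to second order. The proof in \cite{LM}, adapted in \cite{WW}, regularizes the data, linearizes the Monge--Amp\`ere equation, and derives coercivity of the linearized operator from a generalized Bochner formula.

This article gives a proof in which the potential is never differentiated with respect to the target and no linearized equation is solved. Let $X=(X_1,\dots,X_N)$ be an independent sample from the source $\rho$. For sites $y=(y_1,\dots,y_N)$ consider the optimal assignment value
\[
M_y(X)=\max_\sigma\sum_{i=1}^N X_{\sigma(i)}\cdot y_i ,
\]
where $\sigma$ runs over all permutations. Its gradient in $y$ is the optimally sorted sample. The law of that vector is $\rho^{\otimes N}$ conditioned on a convex cone, so its covariance is at most $1/\kappa$ (Lemma \ref{lem:sorted}). Integration along a segment gives
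\[
\Var\big(M_y(X)-M_z(X)\big)\le\kappa^{-1}\sum_{i=1}^N|y_i-z_i|^2 .
\]
If the empirical measure of the sites tends to $\mu$, then $M_y(X)$ has the same fluctuations as $\sum_iu_\mu(X_i)$ up to $o(\sqrt N)$ (Lemma \ref{lem:linear}). Dividing the last display by $N$ and letting $N\to\infty$ proves the potential estimate.

Several ingredients come from earlier work. The linearization of an empirical transport cost by the potential is the idea behind the central limit theorem of del Barrio and Loubes \cite{dBL}. They use the Efron--Stein inequality, and we prove the version needed here with the Poincar\'e inequality. Sorting by optimal assignment is the basis of multivariate ranks \cite{Hallin}, and for $d=1$ the law of the sorted sample is the textbook law of the order statistics. The function $M_y$ and its cones are known as a max filter and the Voronoi cells of a group orbit \cite{CIMP}\cite{MQ}. The sites are moved along segments in \cite{Ruan} as well, and \cite[Lemma 3.1(i)]{Ruan} bounds the covariance on a single convex cell of $\R^d$. Our contribution is to apply such a bound on the assignment cone in $(\R^d)^N$, where it alone controls the whole variance. The passage from potentials to maps follows the strategy of \cite{DM}, in the form of \cite[Theorem A.2]{Ruan}; a condensed proof is in Appendix \ref{app:interpolation}.

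\subsection{Notations and classical facts}

We write $\sd=\sqrt{\Var}$; this is a seminorm on square integrable random variables. The standard Gaussian measure on $\R^d$ is $\gamma_d$. For $f\in L^1(\R^d)$ let
\[
B_f=|Df|(\R^d)=\sup\Big\{\int f\dv F\,dx:\ F\in C_c^1(\R^d;\R^d),\ |F|\le1\Big\},
\]
so that $f\in BV(\R^d)$ exactly when $B_f<\infty$.

On $(\R^d)^N$ we use $\langle x,y\rangle=\sum_ix_i\cdot y_i$ and $|x|^2=\langle x,x\rangle$. A permutation $\sigma$ defines the orthogonal map $\sigma x=(x_{\sigma(1)},\dots,x_{\sigma(N)})$. The empirical measure of $x$ is $\emp(x)=N^{-1}\sum_i\delta_{x_i}$.

Let $\kappa>0$. A probability $\eta$ on $\R^n$ is \emph{$\kappa$-strongly log-concave} if it has a density proportional to $e^{-\Psi}$, where $\Psi:\R^n\to\R\cup\{+\infty\}$ is lower semicontinuous and $\Psi-\frac\kappa2|\cdot|^2$ is convex. We rely on three classical facts.

\smallskip
\noindent\textbf{(B)} \emph{Brenier's theorem} \cite[Theorem 2.12]{Villani}. Let $\rho,\mu\in\mathcal P_2(\R^d)$ with $\rho$ absolutely continuous. The optimal coupling for the quadratic cost is unique, and it equals $(\mathrm{Id},T_\mu)_\#\rho$, where $T_\mu$ is the gradient of a convex function that is finite $\rho$-a.e. Every gradient of a convex function that pushes $\rho$ to $\mu$ equals $T_\mu$, $\rho$-a.e.

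\smallskip
\noindent\textbf{(W)} \emph{The metric $W_2$} \cite[Introduction and Theorem 7.12]{Villani}. Convergence in $W_2$ is equivalent to weak convergence together with convergence of second moments. It implies convergence of the integrals of continuous functions of at most quadratic growth. In particular, by the strong law of large numbers, the empirical measures of an independent sample from a measure in $\mathcal P_2$ converge to it in $W_2$ almost surely. By Birkhoff's theorem, $W_2(\emp(x),\emp(y))^2=N^{-1}\min_\sigma|x-\sigma y|^2$.

\smallskip
\noindent\textbf{(P)} \emph{The Poincar\'e inequality} \cite[Theorem 4.1]{BL}. Let $\eta$ be $\kappa$-strongly log-concave, and let $g$ be locally Lipschitz on the interior of $\{\Psi<\infty\}$ with $\nabla g\in L^2(\eta)$. Then $g\in L^2(\eta)$ and
\[
\Var_\eta(g)\le\kappa^{-1}\int|\nabla g|^2\,d\eta .
\]
The reference treats smooth $\Psi$ and $g$. The routine extension is recalled in Appendix \ref{app:poincare}.

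\subsection{Main results}

From now on the source
\[
d\rho=f\,dx=Z^{-1}e^{-V}dx
\]
is a $\kappa$-strongly log-concave probability on $\R^d$. The function $V$ may be non-smooth and may take the value $+\infty$. The set $U=\operatorname{int}\{V<\infty\}$ is open and convex, $\rho(U)=1$, and $f>0$ on $U$. Since $V-\frac\kappa2|\cdot|^2$ has an affine minorant, there is a constant $C$ with
\begin{equation}\label{eq:envelope}
f(x)\le Ce^{-\kappa|x|^2/4}.
\end{equation}
In particular $\rho\in\mathcal P_2(\R^d)$.

\begin{theorem}[Stability of potentials and maps]\label{thm:main}
For such a source the following statements are true.

$(i)$ Each $\mu\in\mathcal P_2(\R^d)$ has exactly one convex potential $u_\mu:U\to\R$ with $u_\mu\in L^2(\rho)$, $\int u_\mu\,d\rho=0$ and $(\nabla u_\mu)_\#\rho=\mu$. Moreover $\nabla u_\mu=T_\mu$.

$(ii)$ For any $\mu,\nu\in\mathcal P_2(\R^d)$,
\begin{equation}\label{eq:potential}
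\|u_\mu-u_\nu\|_{L^2(\rho)}\le\kappa^{-1/2}\,W_2(\mu,\nu).
\end{equation}

$(iii)$ We have $f\in BV(\R^d)$. If one closed ball of radius $L>0$ contains the supports of $\mu$ and $\nu$, then
\begin{equation}\label{eq:map}
\|T_\mu-T_\nu\|_{L^2(\rho)}\le\sqrt6\,\kappa^{-1/6}L^{2/3}B_f^{1/3}\,W_2(\mu,\nu)^{1/3}.
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{Ruan}, with $\sqrt6$ in place of $2\sqrt2$. Part $(i)$ is phrased there for finite convex functions on $\R^d$. That is the same statement when $V$ is finite. When $U\ne\R^d$ it has to be read on $U$, as Remark \ref{rmk:domain} shows.

We also prove the companion result \cite[Theorem 1.2]{Ruan}, with explicit constants.

\begin{theorem}[Sharpness for the Gaussian source]\label{thm:sharp}
Let $d\ge2$ and $\rho=\gamma_d$. There are probabilities $\mu_h,\nu_h$ on the closed unit ball, $0<h\le1/2$, such that as $h\to0$,
\[
W_2(\mu_h,\nu_h)^2\sim\frac{4h^3}{\pi},\qquad
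\|T_{\mu_h}-T_{\nu_h}\|_{L^2(\rho)}^2\sim\frac{2h}{\pi},\qquad
\|u_{\mu_h}-u_{\nu_h}\|_{L^2(\rho)}^2\sim\frac{4h^3}{3\pi}.
\]
Hence the power of $W_2$ cannot be raised in \eqref{eq:potential} or in \eqref{eq:map}.
\end{theorem}

\section{Variance estimates on assignment cones}

Let $X_1,X_2,\dots$ be independent with law $\rho$. Fix $N$ and write $X=(X_1,\dots,X_N)$. For $x,y\in(\R^d)^N$ put
\[
M_y(x)=\max_\sigma\langle\sigma x,y\rangle=\max_\sigma\langle x,\sigma y\rangle .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lip}
|M_y(x)-M_z(x)|\le|x|\,|y-z|.
\end{equation}
If exactly one permutation $\sigma$ maximizes $\langle\sigma x,y\rangle$, we call $S_y(x)=\sigma x$ the \emph{sorted} configuration. Otherwise we set $S_y(x)=0$. The map $(y,x)\mapsto S_y(x)$ is Borel and $|S_y(x)|\le|x|$.

\begin{lemma}[The sorted sample]\label{lem:sorted}
Suppose that $y_1,\dots,y_N$ are distinct. Then almost surely exactly one permutation maximizes $\langle\sigma X,y\rangle$, and the law of $S_y(X)$ is $\kappa$-strongly log-concave. In particular
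\begin{equation}\label{eq:cov}
\Var\langle S_y(X),\xi\rangle\le\kappa^{-1}|\xi|^2\qquad\text{for all }\xi\in(\R^d)^N.
\end{equation}
\end{lemma}

\begin{proof}
The set
\[
C_y=\{x\in(\R^d)^N:\ \langle x,y\rangle\ge\langle\sigma x,y\rangle\text{ for all }\sigma\}
\]
is a closed convex cone, and $\sigma x\in C_y$ exactly when $\sigma$ is a maximizer for $x$. Since the sites are distinct, so are the $N!$ linear forms $x\mapsto\langle\sigma x,y\rangle$. Thus the maximizer is unique outside a finite union of hyperplanes. Each $\sigma X$ has the same law as $X$, so for bounded Borel $g$,
\[
\E\,g(S_y(X))=\sum_\sigma\E\big[g(\sigma X)1_{C_y}(\sigma X)\big]=N!\,\E\big[g(X)1_{C_y}(X)\big].
\]
Hence $S_y(X)$ has a density proportional to $e^{-\Psi}$, where $\Psi(x)=\sum_iV(x_i)$ on $C_y$ and $\Psi=+\infty$ elsewhere. This function is lower semicontinuous and $\Psi-\frac\kappa2|\cdot|^2$ is convex. Now (P), applied to a linear function, gives \eqref{eq:cov}.
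\end{proof}

\begin{proposition}[Finite samples]\label{prop:finite}
For all $y,z\in(\R^d)^N$,
\[
\sd\big(M_z(X)-M_y(X)\big)\le\kappa^{-1/2}|z-y|.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:lip} both sides are continuous in $y$, so we may assume that $y_1,\dots,y_N$ are distinct. Let $\xi=z-y$ and $y(t)=y+t\xi$. For $i\ne j$ the affine function $y_i(t)-y_j(t)$ is nonzero at $t=0$, so it vanishes at most once. Therefore Lemma \ref{lem:sorted} applies to $y(t)$ for all but finitely many $t$.

The function $t\mapsto M_{y(t)}(X)$ is a maximum of finitely many affine functions. Its derivative is $\langle S_{y(t)}(X),\xi\rangle$ wherever the maximizing permutation is unique. By Fubini's theorem, almost surely this is the case for almost every $t$. Thus, almost surely,
\[
M_z(X)-M_y(X)=\int_0^1\langle S_{y(t)}(X),\xi\rangle\,dt .
\]
The integrand is bounded by $|X||\xi|$. Subtracting the mean and using Jensen's inequality in $t$, followed by \eqref{eq:cov}, we get
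\[
\Var\big(M_z(X)-M_y(X)\big)\le\int_0^1\Var\langle S_{y(t)}(X),\xi\rangle\,dt\le\kappa^{-1}|\xi|^2 .\qedhere
\]
\end{proof}

\section{Linearization of the assignment value}

The next lemma is a variant of the linearization in \cite{dBL}. No rate of convergence is needed.

\begin{lemma}\label{lem:linear}
Let $\mu\in\mathcal P_2(\R^d)$, and let $u:U\to\R$ be convex with $(\nabla u)_\#\rho=\mu$. Let $y^N\in(\R^d)^N$ be deterministic with $W_2(\emp(y^N),\mu)\to0$. Then, as $N\to\infty$,
\[
\sd\Big(M_{y^N}(X)-\sum_{i=1}^Nu(X_i)\Big)=o(\sqrt N).
\]
\end{lemma}

\begin{proof}
\textbf{1}. The function $M_{y^N}$ is Lipschitz. At any point $x$ of differentiability its gradient is $\sigma y^N$, where $\sigma$ maximizes $\langle x,\sigma y^N\rangle$, or equivalently minimizes $|x-\sigma y^N|$. Write $\nabla M_{y^N}(X)=(Y_1,\dots,Y_N)$, and let $\pi_N$ be the average over $i$ of the laws of $(X_i,Y_i)$. This is a coupling of $\rho$ and $\emp(y^N)$. The measure $\rho^{\otimes N}$ is $\kappa$-strongly log-concave, $u$ is locally Lipschitz on $U$, and $\nabla u=T_\mu\in L^2(\rho)$ by (B). So (P) gives
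\begin{equation}\label{eq:remainder}
\frac1N\Var\Big(M_{y^N}(X)-\sum_iu(X_i)\Big)
\le\frac1{\kappa N}\sum_i\E|Y_i-T_\mu(X_i)|^2
=\frac1\kappa\int|p-T_\mu(x)|^2\,d\pi_N(x,p).
\end{equation}

\textbf{2}. We claim that $\pi_N\to(\mathrm{Id},T_\mu)_\#\rho$ in $W_2$. By (W), $W_2(\emp(X),\rho)^2\to0$ almost surely. It also tends to zero in mean, because it is bounded by the uniformly integrable sequence $2N^{-1}\sum_i|X_i|^2+2\E|X_1|^2$. By (W) and the triangle inequality,
\[
\int|x-p|^2\,d\pi_N=\E\,W_2\big(\emp(X),\emp(y^N)\big)^2\longrightarrow W_2(\rho,\mu)^2 .
\]
The marginals of $\pi_N$ converge, so the sequence is tight. By lower semicontinuity of the cost, every weak limit point is an optimal coupling of $\rho$ and $\mu$, and by (B) it equals $(\mathrm{Id},T_\mu)_\#\rho$. The second moments of $\pi_N$ converge since those of its marginals do. This proves the claim.

\textbf{3}. Let $G:\R^d\to\R^d$ be bounded and continuous. Since the first marginal of $\pi_N$ is $\rho$, step 2 and (W) give
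\[
\|p-T_\mu(x)\|_{L^2(\pi_N)}\le\|p-G(x)\|_{L^2(\pi_N)}+\|G-T_\mu\|_{L^2(\rho)}\longrightarrow2\|G-T_\mu\|_{L^2(\rho)}.
\]
Such maps $G$ are dense in $L^2(\rho;\R^d)$, so the right side of \eqref{eq:remainder} tends to zero.
\end{proof}

\section{Proof of the potential and map estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{1}. Let $u$ be the convex function given by (B). The convex set $\{u<\infty\}$ contains almost every point of the open set $U$, so it contains $U$. Thus $u$ is locally Lipschitz on $U$, and $\int|\nabla u|^2d\rho=\int|p|^2d\mu<\infty$. By (P), $u\in L^2(\rho)$, and we take $u_\mu=u-\int u\,d\rho$. Two potentials as in $(i)$ have the same gradient $\rho$-a.e.\ by (B). They then agree $\rho$-a.e.\ by (P), and everywhere on $U$ by continuity. This proves $(i)$.

\textbf{2}. Draw an independent sequence $(y_i,z_i)_{i\ge1}$ from an optimal coupling of $\mu$ and $\nu$, and put $y^N=(y_1,\dots,y_N)$, $z^N=(z_1,\dots,z_N)$. Almost surely,
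\[
W_2(\emp(y^N),\mu)\to0,\qquad W_2(\emp(z^N),\nu)\to0,\qquad N^{-1}|y^N-z^N|^2\to W_2(\mu,\nu)^2 .
\]
Fix one realization with these properties, so that only $X$ is random below. Using in turn the independence of the $X_i$, Lemma \ref{lem:linear} for both targets, and Proposition \ref{prop:finite}, we obtain
\begin{align*}
\sqrt N\,\|u_\mu-u_\nu\|_{L^2(\rho)}
&=\sd\Big(\sum_{i=1}^N(u_\mu-u_\nu)(X_i)\Big)\\
&\le\sd\big(M_{y^N}(X)-M_{z^N}(X)\big)+o(\sqrt N)
\le\kappa^{-1/2}|y^N-z^N|+o(\sqrt N).
\end{align*}
Dividing by $\sqrt N$ and letting $N\to\infty$ proves $(ii)$.

\textbf{3}. Let $F\in C_c^1(\R^d;\R^d)$ with $|F|\le1$. On a line parallel to the coordinate vector $e_j$, each set $\{f>s\}$ is an interval, and the integral of $\partial_jF_j$ over an interval is at most $2$. Integrating in $s$ and then over the lines, we get from \eqref{eq:envelope}
\[
\int f\,\partial_jF_j\,dx\le2\int_{e_j^\perp}\sup_{t\in\R}f(x'+te_j)\,dx'\le2C\,(4\pi/\kappa)^{(d-1)/2}.
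\]
Summing over $j$ shows that $B_f<\infty$.

\textbf{4}. Suppose that both supports lie in the closed ball with center $b$ and radius $L$. The convex functions $u(x)=u_\mu(x)-b\cdot x$ and $v(x)=u_\nu(x)-b\cdot x$ have gradients bounded by $L$ a.e.\ on the convex set $U$, so they are $L$-Lipschitz there. The formula $\inf_{x'\in U}\{u(x')+L|x-x'|\}$ extends $u$ to a convex $L$-Lipschitz function on $\R^d$, and we extend $v$ in the same way. Since $u-v=u_\mu-u_\nu$ on $U$, Lemma \ref{lem:interpolation} and $(ii)$ give
\[
\|T_\mu-T_\nu\|_{L^2(\rho)}^2\le6L^{4/3}B_f^{2/3}\big(\kappa^{-1/2}W_2(\mu,\nu)\big)^{2/3}.
\]
This is \eqref{eq:map}.
\end{proof}

\begin{remark}
As observed in \cite{Ruan}, equality holds in \eqref{eq:potential} when $\rho$ is the centered Gaussian with covariance $\kappa^{-1}I$ and the targets are Dirac masses, because then $u_{\delta_a}(x)=a\cdot x$.

A Poincar\'e inequality for $\rho$ alone does not imply an estimate of the form \eqref{eq:potential}, even for log-concave $\rho$ \cite[Corollary 1.3]{LM}. The additional property used here, in Lemma \ref{lem:sorted}, is that strong log-concavity survives conditioning on a convex set.
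\end{remark}

\begin{remark}\label{rmk:domain}
The set $U$ cannot in general be replaced by $\R^d$ in part $(i)$. Let $\rho$ be $\gamma_1$ conditioned on $[0,1]$. For $\mu=\gamma_1$ the derivative $u_\mu'$ is unbounded on $(0,1)$, so $u_\mu$ has no finite convex extension to $\R$. For $\mu=\delta_0$, both $0$ and $\operatorname{dist}(\cdot,[0,1])$ are such extensions. Parts $(ii)$ and $(iii)$ only involve values on $U$.
\end{remark}

\section{Sharpness of both exponents}

We use a symmetric variant of the three-atom examples of \cite{OpenAI} and \cite[Section 5]{Ruan}. The symmetry makes the masses match automatically.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textbf{1}. Here $x_1,x_2$ denote the first two coordinates of $x\in\R^d$. For $0<h\le1/2$ let
\[
u^\pm(x)=\max\{|x_1|,\pm hx_2\},\qquad A^\pm=\{|x_1|<\pm hx_2\}.
\]
The sets $A^\pm$ are disjoint wedges of half-angle $a=\arctan h$, so each has Gaussian mass $m=a/\pi$. The gradient $\nabla u^\pm$ equals $\pm he_2$ on $A^\pm$ and $\operatorname{sgn}(x_1)e_1$ almost everywhere else. Hence $\nabla u^+$ and $\nabla u^-$ are the Brenier maps onto
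\[
\mu_h=\tfrac{1-m}2(\delta_{e_1}+\delta_{-e_1})+m\delta_{he_2},\qquad
\nu_h=\tfrac{1-m}2(\delta_{e_1}+\delta_{-e_1})+m\delta_{-he_2}.
\]
The atom of $\nu_h$ nearest to $he_2$ is $-he_2$. It is therefore optimal to move the mass at $he_2$ there and leave the rest in place. This gives the first of the identities
\[
W_2(\mu_h,\nu_h)^2=4h^2m,\qquad\|T_{\mu_h}-T_{\nu_h}\|_{L^2(\rho)}^2=2(1+h^2)m,
\]
and the second follows from the values of the gradients.

\textbf{2}. The reflection $x_2\mapsto-x_2$ exchanges $u^+$ and $u^-$, so they have the same mean and $u_{\mu_h}-u_{\nu_h}=u^+-u^-$. This difference is odd in $x_2$ and vanishes outside $A^+\cup A^-$. On $A^+$ write $(x_1,x_2)=(r\sin\alpha,r\cos\alpha)$ with $|\alpha|<a$. There the difference equals $hx_2-|x_1|=r\sqrt{1+h^2}\,\sin(a-|\alpha|)$. Under $\gamma_d$ the angle is uniform and independent of $r$, and $\E r^2=2$. Thus
\[
\|u_{\mu_h}-u_{\nu_h}\|_{L^2(\rho)}^2=\frac4\pi(1+h^2)\int_0^a\sin^2s\,ds .
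\]
Since $a\sim h$, the three asymptotics follow.
\end{proof}

\appendix

\section{Interpolation for densities of bounded variation}\label{app:interpolation}

The following is the case $q=2$ of \cite[Theorem A.2]{Ruan}, with $6$ in place of $8$. We follow the truncation argument given there, but use a smooth truncation and collect all terms in one vector field. The family of Theorem \ref{thm:sharp} shows that the power of $\|u-v\|_{L^2(\rho)}$ is optimal.

\begin{lemma}\label{lem:interpolation}
Let $\rho=f\,dx\in\mathcal P_2(\R^d)$ with $f\in BV(\R^d)$, and let $u,v:\R^d\to\R$ be convex and $L$-Lipschitz, $L>0$. Then
\[
\|\nabla u-\nabla v\|_{L^2(\rho)}^2\le6L^{4/3}B_f^{2/3}\|u-v\|_{L^2(\rho)}^{2/3}.
\]
\end{lemma}

\begin{proof}
\textbf{1}. Put $w=u-v$ and fix $t>0$. Suppose first that $u,v$ are smooth, and set
\[
\theta=\tanh(w/t),\qquad F=(1+\theta)\nabla u+(1-\theta)\nabla v .
\]
Then $|F|\le2L$, and by convexity
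\[
\dv F=\nabla\theta\cdot\nabla w+(1+\theta)\Delta u+(1-\theta)\Delta v\ge t^{-1}(1-\theta^2)|\nabla w|^2\ge0 .
\]
Take $\chi\in C_c^\infty(\R^d;[0,1])$ with $\chi(0)=1$, and let $\chi_R(x)=\chi(x/R)$. By the definition of $B_f$,
\[
\int\chi_R\dv F\,d\rho=\int f\dv(\chi_RF)\,dx-\int\nabla\chi_R\cdot F\,d\rho\le2LB_f+O(1/R).
\]
Fatou's lemma gives $\int(1-\theta^2)|\nabla w|^2d\rho\le2LB_ft$. Also $\theta^2|\nabla w|^2\le4L^2w^2/t^2$. Adding the two bounds,
\begin{equation}\label{eq:threshold}
\|\nabla w\|_{L^2(\rho)}^2\le2LB_f\,t+4L^2t^{-2}\|w\|_{L^2(\rho)}^2 .
\end{equation}

\textbf{2}. In general, the mollifications of $u$ and $v$ are convex and $L$-Lipschitz. They converge uniformly, and their gradients converge boundedly almost everywhere. So \eqref{eq:threshold} still holds. A probability density on $\R^d$ is not constant, so $B_f>0$. If $\|w\|_{L^2(\rho)}>0$, choose $t^3=L\|w\|_{L^2(\rho)}^2/B_f$. Otherwise let $t\to0$.
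\end{proof}

\section{The Poincar\'e inequality for non-smooth densities}\label{app:poincare}

By \cite[Theorem 4.1]{BL}, the inequality in (P) holds when $\Psi\in C^2(\R^n)$, $\nabla^2\Psi\ge\kappa I$, and $g\in C^1(\R^n)$ is Lipschitz. For completeness we deduce the general case.

\textbf{1}. Write the lower semicontinuous convex function $\Psi-\frac\kappa2|\cdot|^2$ as the supremum of a sequence of affine functions $\ell_j$, and let
\[
\Psi_k=\frac\kappa2|\cdot|^2+\frac1k\log\Big(\frac1k\sum_{j=1}^ke^{k\ell_j}\Big).
\]
These functions are smooth, $\nabla^2\Psi_k\ge\kappa I$, $\Psi_k\ge\frac\kappa2|\cdot|^2+\ell_1-1$, and $\Psi_k\to\Psi$ pointwise. Dominated convergence gives the inequality for $\eta$ and every Lipschitz $g\in C^1(\R^n)$. Mollification extends it to every Lipschitz $g$ on $\R^n$.

\textbf{2}. Let $g$ be as in (P), and let $K$ be a convex body contained in $\Omega=\operatorname{int}\{\Psi<\infty\}$. The restriction of $g$ to $K$ has a Lipschitz extension to $\R^n$. Step 1, applied to $\eta$ conditioned on $K$, gives
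\[
\frac12\int_K\int_K\big(g(x)-g(x')\big)^2\,d\eta(x)\,d\eta(x')\le\frac{\eta(K)}\kappa\int_K|\nabla g|^2\,d\eta\le\frac1\kappa\int|\nabla g|^2\,d\eta .
\]
Let $K$ increase to $\Omega$, which has full measure. The double integral over $\Omega\times\Omega$ is finite, so $g\in L^2(\eta)$ by Fubini's theorem, and the left side tends to $\Var_\eta(g)$. This proves (P).

\end{document}
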